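\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\neps}{n_{\varepsilon}}
\newcommand{\ueps}{u_{\varepsilon}}
\newcommand{\Ieps}{I_{\varepsilon}}
\newcommand{\Jeps}{J_{\varepsilon}}
\newcommand{\Geps}{G_{\varepsilon}}
\newcommand{\rhoeps}{\rho_{\varepsilon}}
\newcommand{\taueps}{\tau_{\varepsilon}}
\newcommand{\intRd}{\int_{\Rd}}
\DeclareMathOperator{\Supp}{Supp}

\title{A short proof of the survival criterion\\
for a population subject to selection and mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
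\maketitle

\begin{abstract}
We consider a nonlocal parabolic Lotka-Volterra equation for a trait-structured population, in the regime of small mutations. Costa, Etchegaray and Mirrahimi found conditions on the initial state under which the population persists or becomes extinct in this regime. We give a short and self-contained proof of their theorem. Persistence follows from a time average over the initial layer, without any case distinction. Both extinction statements follow from one exponential test function. No regularity estimate on the Hopf-Cole transform and no Hamilton-Jacobi equation is needed. The proof also gives a lower bound independent of the time horizon and an exponential rate of extinction, and it shows that the condition for persistence is necessary.
\end{abstract}

\section{Introduction}

\subsection{Model and motivations}

We are interested in the behaviour as $\eps\to0$ of the selection-mutation problem
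\begin{equation}\label{eq:neps}
\begin{cases}
\partial_t\neps-\eps\Delta\neps=\dfrac1\eps\,\neps R(x,\Ieps(t)), & x\in\Rd,\ t>0,\\[2mm]
\Ieps(t)=\displaystyle\intRd\psi(x)\neps(t,x)\,\dx x,\\[2mm]
\neps(0,\cdot)=\neps^0\ge0 .
\end{cases}
\end{equation}
Here $\neps(t,x)$ is the density of individuals of trait $x$. They consume a common resource at rate $\psi(x)$, and their growth rate $R$ decreases with the total consumption $\Ieps$. The diffusion accounts for mutations.

The usual approach to this limit, proposed in \cite{DJMP} and justified in \cite{PB},\cite{BMP},\cite{LMP}, derives a constrained Hamilton-Jacobi equation for the limit of $\ueps=\eps\ln\neps$. In these works the hypotheses keep $\Ieps$ away from zero. In \cite{CEM}, Costa, Etchegaray and Mirrahimi allow a maladapted initial population. Their main result \cite[Theorem 1.3]{CEM} relates the fate of the population to the sign of $R(\cdot,0)$ on the traits that are initially present. The difficulty is that viable traits may first decline under the competition exerted by the others, and one must show that they do not become negligible in the meantime.

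The only earlier proof that we know of is the original one. For persistence, it distinguishes three cases according to how $\Ieps$ crosses two levels, and the last case is split twice more. It uses cut-off functions at an $\eps$-dependent scale and two bootstrap arguments. For extinction, it relies on the compactness of $(\ueps)_\eps$, hence on gradient estimates, and in the critical case on the limiting Hamilton-Jacobi equation.

In this paper, we obtain the whole theorem by testing \eqref{eq:neps} against four explicit functions. Set
\begin{equation}\label{def:J}
\Jeps(t)=\intRd\psi(x)R(x,\Ieps(t))\,\neps(t,x)\,\dx x,\qquad \Jeps^-=\max(0,-\Jeps).
\end{equation}
The functions $\psi$ and $\psi R$ show that after any time $s$, the total decrease of $\Ieps^2$ is at most a constant times $\Jeps^-(s)$, up to a small error. It is therefore enough to find \emph{one} early time at which $\Ieps$ is not small and $\Jeps^-$ is small. A bump function around a viable trait provides such a time by averaging. Finally, an exponential weight gives both extinction results.

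Several ingredients come from earlier work. The differential inequality \eqref{eq:dJ} for $\Jeps^-$ is due to Perthame and Barles \cite{PB}; in the present setting it is \cite[Lemma 3.1]{CEM}, and we prove it again below. In both papers it is combined with a lower bound on $\Ieps$ and Gronwall's lemma, whereas we integrate it as it stands. The idea of estimating the variation of the \emph{square} of the population size when no lower bound is available comes, to the best of our knowledge, from the study of chemostat models \cite{LP},\cite{LPT}. Excluding extinction through the exponential growth of viable traits is standard in long-time analysis (see for instance \cite{DJMR},\cite{LoPo}), and time averages are a classical tool for Lotka-Volterra systems \cite{HS}. The exponential weight is in the spirit of Davies' method for heat kernels \cite{Davies}. Our contribution is the joint average \eqref{eq:average}, which replaces the case analysis, and the derivation of both extinction results from Lemma \ref{lem:ext}, which replaces the Hamilton-Jacobi analysis.

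\subsection{Assumptions}

All the constants below are positive and independent of $\eps$.

\paragraph{Assumptions on $\psi$ and $R$:} we suppose that
\begin{gather}
\psi_m\le\psi\le\psi_M,\qquad \psi\in W^{2,\infty}(\Rd),\tag{H1}\label{H1}\\
\max_{x\in\Rd}R(x,I_M)=0,\tag{H2}\label{H2}\\
-K_1\le\partial_IR(x,I)\le-K_1^{-1}\qquad\text{for } x\in\Rd,\ I\ge0,\tag{H3}\label{H3}
\end{gather}
and that, for every $I\in[0,2I_M]$,
\begin{gather}
-K_2-K_3|x|^2\le R(x,I)\le K_0,\tag{H4}\label{H4}\\
\Delta\big(\psi R(\cdot,I)\big)\ge-K_3,\tag{H5}\label{H5}\\
R(\cdot,I)\in W^{2,\infty}_{\rm loc}(\Rd).\tag{H6}\label{H6}
\end{gather}

\paragraph{Assumptions on the initial condition:} we suppose that
\begin{gather}
\Ieps(0)\le I_M,\tag{H7}\label{H7}\\
\neps^0=e^{\ueps^0/\eps}\quad\text{with}\quad\ueps^0(x)\le A_2-B_2|x|.\tag{H8}\label{H8}
\end{gather}
Some statements also require that
\begin{equation}
(\ueps^0)_\eps\text{ converges locally uniformly to a continuous function }u^0,\tag{H9}\label{H9}
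\end{equation}
and we then write $\Gamma_0=\{x\in\Rd,\ u^0(x)=0\}$.

These hypotheses are all contained in those of \cite{CEM}. The remaining ones in that paper are not needed: the compactness of $\{R(\cdot,0)\ge0\}$, the lower bounds on $\Ieps(0)$ and $\ueps^0$, and the uniform Lipschitz bound on $\ueps^0$. As in \cite{CEM}, the solution is regarded as given. Throughout, $\neps\in\mathcal C(\R_+;L^1(\Rd))$ is a nonnegative solution of \eqref{eq:neps} in the sense of distributions.

\subsection{Main results and plan of the paper}

We prove the survival criterion in the following form.

\begin{theo}\label{theo:main}
Let \eqref{H1}--\eqref{H8} hold, and let $\neps^0\rightharpoonup n^0$ weakly in the sense of measures.
\begin{enumerate}
\item[i)] Suppose that
\begin{equation}\label{eq:pers}
\Supp n^0\cap\{R(\cdot,0)>0\}\neq\emptyset .
\end{equation}
Then there is $\underline I>0$, and for each $T>0$ there is $\eps(T)>0$, such that
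\begin{equation}\label{eq:lower}
\Ieps(t)\ge\underline I\qquad\text{for all }t\in[0,T],\ \eps\le\eps(T).
\end{equation}
Moreover, a subsequence of $(\Ieps)_\eps$ converges at every $t\ge0$ to a function $I$ of bounded variation on $\R_+$.

\item[ii)] Suppose that \eqref{H9} holds and that $\Gamma_0\subseteq\{R(\cdot,0)<0\}$. Then there are $T_0,c,C>0$ such that, for $\eps$ small enough,
\[
\Ieps(t)\le Ce^{-ct/\eps}\qquad\text{for all }t\in[0,T_0].
\]

\item[iii)] Suppose that
\begin{equation}\label{eq:ext}
\Supp n^0\subseteq\{R(\cdot,0)\le0\},
\end{equation}
which is the case if \eqref{H9} holds and $\Gamma_0\subseteq\{R(\cdot,0)\le0\}$. Then for each $\delta>0$ there are $S_\delta,\eps_\delta>0$ such that
\[
\forall\eps<\eps_\delta,\quad\exists\,t_\eps\in[0,S_\delta\,\eps],\qquad\Ieps(t_\eps)<\delta .
\]
\end{enumerate}
\end{theo}

\begin{rema}
Each assertion implies the corresponding one of \cite[Theorem 1.3]{CEM}. There, $\underline I$ may depend on $T$, assertion ii) has no rate, and assertion iii) is obtained under the condition on $\Gamma_0$, with $t_\eps$ in a fixed interval $[0,T]$. Since \eqref{eq:ext} is the negation of \eqref{eq:pers}, condition \eqref{eq:pers} is necessary and sufficient for \eqref{eq:lower}.
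\end{rema}

The case where \eqref{eq:ext} holds while $\Gamma_0$ contains a viable trait is left open in \cite[Remark 1.5]{CEM}, and simulations in that paper show a collapse followed by a quick recovery. The collapse is given by iii). The recovery is a by-product of the proof of i).

\begin{coro}\label{coro}
Let \eqref{H1}--\eqref{H9} hold, with $\Gamma_0\cap\{R(\cdot,0)>0\}\neq\emptyset$. Then there are $\underline I>0$ and times $\taueps\to0$ such that, for each $T>0$, one has $\Ieps\ge\underline I$ on $[\taueps,T]$ for $\eps$ small enough.
\end{coro}

Section \ref{sec:prelim} contains two preliminary estimates. Theorem \ref{theo:main} is proved in Section \ref{sec:proof}, and Corollary \ref{coro} in Section \ref{sec:coro}. The routine justification of the integrations by parts is given in Appendix \ref{app}.

\section{Preliminary estimates}\label{sec:prelim}

From now on \eqref{H1}--\eqref{H8} hold, $\eps\le1$ is small, and $C$ denotes positive constants independent of $\eps$ and of time. We write $\rhoeps(t)=\intRd\neps(t,x)\,\dx x$, so that $\psi_m\rhoeps\le\Ieps\le\psi_M\rhoeps$. Testing \eqref{eq:neps} against a function $\varphi(t,x)$ gives
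\begin{equation}\label{eq:test}
\eps\frac{\dx}{\dx t}\intRd\varphi\,\neps\,\dx x
=\intRd\big(\eps\,\partial_t\varphi+\eps^2\Delta\varphi+R(x,\Ieps)\,\varphi\big)\,\neps\,\dx x .
\end{equation}
We begin with the usual a priori bounds (compare \cite{PB},\cite{CEM}).

\begin{lemme}\label{lem:apriori}
For $\eps$ small enough, we have on $\R_+$
\begin{equation}\label{eq:dI}
0\le\Ieps\le2I_M,\qquad|\eps\Ieps'-\Jeps|\le C\eps^2 .
\end{equation}
Moreover, with $L=2(A_2+1)/B_2$,
\begin{equation}\label{eq:tail}
\int_{|x|>L}(1+|x|^2)\,\neps^0\,\dx x\le Ce^{-1/\eps},\qquad\Jeps^-(0)\le C .
\end{equation}
\end{lemme}

\begin{proof}
The choice $\varphi=\psi$ in \eqref{eq:test} gives $|\eps\Ieps'-\Jeps|\le C\eps^2\Ieps$. By \eqref{H2}--\eqref{H3}, $R(\cdot,2I_M)\le-I_M/K_1$. Hence, for $\eps$ small, $\Ieps'<0$ whenever $\Ieps=2I_M$. By \eqref{H7} this level is never reached, and \eqref{eq:dI} follows.

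For $|x|>L$, \eqref{H8} gives $\ueps^0\le-1-B_2|x|/2$, so that $\neps^0\le e^{-1/\eps}e^{-B_2|x|/2}$. This proves the first bound in \eqref{eq:tail}. Together with \eqref{H4} and \eqref{H7}, it yields $\Jeps^-(0)\le(K_2+K_3L^2)I_M+C$.
\end{proof}

The next lemma bounds the future decrease of $\Ieps^2$ by the present value of $\Jeps^-$. It requires no lower bound on $\Ieps$.

\begin{lemme}\label{lem:key}
For $\eps$ small enough and all $0\le s\le t$,
\begin{align}
\frac1\eps\int_s^t\Ieps\Jeps^-&\le K_1\Jeps^-(s)+C\eps(t-s),\label{eq:IJ}\\
\Ieps(s)^2-\Ieps(t)^2\le\int_s^t\big((\Ieps^2)'\big)^-&\le2K_1\Jeps^-(s)+C\eps(t-s).\label{eq:drop}
\end{align}
\end{lemme}

\begin{proof}
Let $k_\eps=-\intRd\psi\,\partial_IR(x,\Ieps)\,\neps\,\dx x$, so that $\Ieps/K_1\le k_\eps\le2K_1I_M$ by \eqref{H3}. We take $\varphi=\psi R(x,\Ieps(t))$ in \eqref{eq:test}, and use \eqref{H5} and \eqref{eq:dI}:
\[
\eps\Jeps'=-k_\eps\,\eps\Ieps'+\eps^2\intRd\Delta(\psi R)\,\neps\,\dx x+\intRd\psi R^2\neps\,\dx x
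\ \ge\ -k_\eps\Jeps-C\eps^2 .
\]
Since $(\Jeps^-)'=-\Jeps'\,\mathbf 1_{\{\Jeps<0\}}$ almost everywhere, we obtain
\begin{equation}\label{eq:dJ}
\eps(\Jeps^-)'+K_1^{-1}\Ieps\Jeps^-\le C\eps^2 .
\end{equation}
Integrating over $[s,t]$ and discarding $\Jeps^-(t)\ge0$ gives \eqref{eq:IJ}. By \eqref{eq:dI} we have $(\Ieps^2)'\ge-\frac2\eps\Ieps\Jeps^--C\eps$, so \eqref{eq:drop} follows from \eqref{eq:IJ}.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We treat the three assertions in turn.

\subsection{Asymptotic persistence}

\subsubsection{Uniform lower bound on \texorpdfstring{$\Ieps$}{I}}\label{sec:lower}

\paragraph{Step 1: a viable subpopulation.}
By \eqref{eq:pers}, there are $x_0\in\Supp n^0$ and $a,r>0$ such that $R(\cdot,0)\ge3K_1a$ on $B(x_0,r)$. By \eqref{H3}, $R(\cdot,I)\ge K_1(3a-I)$ on this ball. Define
\[
q(x)=\max\Big(0,\,1-\frac{|x-x_0|^2}{r^2}\Big),\qquad\Geps(t)=\intRd q(x)^2\,\neps(t,x)\,\dx x .
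\]
The function $q^2$ belongs to $W^{2,\infty}(\Rd)$, vanishes outside the ball, and satisfies inside
\[
r^2\Delta(q^2)=8-4(d+2)q\ge-\tfrac12(d+2)^2q^2 .
\]
For $\eps$ small, \eqref{eq:test} with $\varphi=q^2$ thus gives $\eps\Geps'\ge K_1(2a-\Ieps)\Geps$. Since $q\le1$, we deduce that
\begin{equation}\label{eq:growth}
\frac{\Ieps(t)}{\psi_m}\ \ge\ \Geps(t)\ \ge\ \Geps(0)\exp\Big(\frac{K_1}\eps\int_0^t(2a-\Ieps)\Big).
\end{equation}
As $x_0\in\Supp n^0$, we have $\Geps(0)\to\int q^2\,\dx n^0>0$. Hence there is $g>0$ such that $\Geps(0)\ge g$ for $\eps$ small.

\paragraph{Step 2: choice of a time by averaging.}
Since $\Ieps\le2I_M$, taking logarithms in \eqref{eq:growth} shows that $\int_0^t(2a-\Ieps)\le C\eps$. By \eqref{eq:IJ} and \eqref{eq:tail}, we also have $\int_0^t\Ieps\Jeps^-\le C\eps$ for $t\le1$. Therefore, for some $M>0$ independent of $\eps$,
\begin{equation}\label{eq:average}
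\int_0^t\Ieps\Big(1-\frac{4K_1}{a^2}\Jeps^-\Big)\ \ge\ 2at-M\eps\qquad\text{for }0\le t\le1 .
\end{equation}
Take $t=M\eps/a$, which is less than $1$ for $\eps$ small. The right-hand side equals $at$, so the integrand is at least $a$ at some time $\taueps\in[0,M\eps/a]$. At this time the factor in parentheses lies in $(0,1]$, and hence
\begin{equation}\label{eq:goodtime}
\Ieps(\taueps)\ge a,\qquad2K_1\Jeps^-(\taueps)\le\frac{a^2}2 .
\end{equation}

\paragraph{Step 3: conclusion.}
For $t\in[\taueps,T]$ and $\eps\le\eps(T)$, \eqref{eq:drop} and \eqref{eq:goodtime} give
\begin{equation}\label{eq:after}
\Ieps(t)^2\ge a^2-\frac{a^2}2-C\eps T\ge\frac{a^2}4 .
\end{equation}
For $t\le\taueps\le M\eps/a$, \eqref{eq:growth} gives $\Ieps(t)\ge\psi_m\,g\,e^{-2K_1I_MM/a}$. This proves \eqref{eq:lower} with
\[
\underline I=\min\big(a/2,\ \psi_m\,g\,e^{-2K_1I_MM/a}\big).
\]

\subsubsection{BV bound}

From the identity $|f|=f+2f^-$, from \eqref{eq:drop} with $s=0$ and from Lemma \ref{lem:apriori}, we get
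\[
\int_0^T\big|(\Ieps^2)'\big|\le4I_M^2+4K_1\Jeps^-(0)+C\eps T\le C(1+\eps T).
\]
By Helly's selection theorem and a diagonal extraction, a subsequence of $(\Ieps^2)_\eps$ converges at every $t\ge0$. Write the limit as $I^2$ with $I\ge0$; then $\Ieps\to I$ along this subsequence. The variation of $I^2$ on $[0,T]$ is at most $C$, whatever $T$. By \eqref{eq:lower} we have $I\ge\underline I$, so that $|I(t)-I(s)|\le|I(t)^2-I(s)^2|/(2\underline I)$. Thus $I$ has bounded variation on $\R_+$, and i) is proved.

\subsection{Asymptotic extinction on a time interval}

Assertions ii) and iii) both rest on the following lemma. It says that over a short time, the population can only be rescued by the mass initially located away from the declining traits.

\begin{lemme}\label{lem:ext}
Let $b\in[0,I_M]$ and let $\Gamma$ be a compact subset of $\{R(\cdot,b)<0\}$. There are an open set $U\supseteq\Gamma$ and constants $c,\kappa,t_0,C_0>0$, all independent of $\eps$, with the following property. If $t\le t_0$ and $\Ieps\ge b$ on $[0,t]$, then
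\begin{equation}\label{eq:decay}
\Ieps(t)\le C_0\,e^{-ct/\eps}\Big(1+e^{\kappa t/\eps}\int_{\Rd\setminus U}\neps^0\,\dx x\Big).
\end{equation}
\end{lemme}

\begin{proof}
Choose a smooth function $0\le\chi\le1$, compactly supported in the open set $\{R(\cdot,b)<0\}$ and equal to $1$ on an open set $U\supseteq\Gamma$. Choose $c>0$ such that $R(\cdot,b)\le-2c$ on $\Supp\chi$, and set $h=K_0(1-\chi)-2c\chi$. Then
\[
R(\cdot,b)\le h\le K_0\quad\text{on }\Rd,\qquad h=-2c\quad\text{on }U .
\]
Fix $t_0>0$ such that $t_0^2\|\nabla h\|_\infty^2+t_0\|\Delta h\|_\infty\le c$. For $s\in[0,t]$, let $\varphi(s,x)=e^{(t-s)h(x)/\eps}$. Since $R=R(x,\Ieps(s))\le R(x,b)\le h(x)$, we have
\[
\eps\,\partial_s\varphi+\eps^2\Delta\varphi+R\varphi
=\big(R-h+(t-s)^2|\nabla h|^2+\eps(t-s)\Delta h\big)\varphi\le c\,\varphi .
\]
As $\varphi(t,\cdot)=1$, \eqref{eq:test} and Gronwall's lemma yield
\[
\rhoeps(t)\le e^{ct/\eps}\intRd e^{th/\eps}\neps^0\,\dx x
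\le e^{-ct/\eps}\rhoeps(0)+e^{(K_0+c)t/\eps}\int_{\Rd\setminus U}\neps^0\,\dx x .
\]
By \eqref{H1} and \eqref{H7}, this gives \eqref{eq:decay} with $\kappa=K_0+2c$.
\end{proof}

We now prove ii). Note first that \eqref{H9} implies $u^0\le0$. Otherwise $\neps^0$ would tend to infinity uniformly on some ball, contradicting \eqref{H7}. Moreover, $\Gamma_0$ is compact by \eqref{H8}. We may thus apply Lemma \ref{lem:ext} with $b=0$ and $\Gamma=\Gamma_0$, and the condition $\Ieps\ge b$ is automatic.

The function $u^0$ is negative on the compact set $\{|x|\le L\}\setminus U$. Hence there is $\eta\in(0,1]$ such that $\ueps^0\le-\eta$ on this set for $\eps$ small. With \eqref{eq:tail}, this gives
\[
\int_{\Rd\setminus U}\neps^0\,\dx x\le Ce^{-\eta/\eps}.
\]
Assertion ii) follows from \eqref{eq:decay}, with $T_0=\min(t_0,\eta/\kappa)$.

\subsection{Asymptotic extinction at a time point}

We first check that $\Supp n^0\subseteq\Gamma_0$ under \eqref{H9}. If $x\notin\Gamma_0$, then $u^0(x)<0$, so $\neps^0\to0$ uniformly near $x$ and $x\notin\Supp n^0$. The condition $\Gamma_0\subseteq\{R(\cdot,0)\le0\}$ therefore implies \eqref{eq:ext}.

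Assume now \eqref{eq:ext}. It is enough to consider $\delta\le I_M$. The set $\Supp n^0$ is compact by \eqref{eq:tail}, and it lies in $\{R(\cdot,\delta)<0\}$ by \eqref{H3}. We apply Lemma \ref{lem:ext} with $b=\delta$ and $\Gamma=\Supp n^0$. The compact set $\{|x|\le L\}\setminus U$ does not meet $\Supp n^0$, so weak convergence and \eqref{eq:tail} give
\[
m_\eps:=\int_{\Rd\setminus U}\neps^0\,\dx x\longrightarrow0 .
\]
Fix $S_\delta>0$ such that $2C_0e^{-cS_\delta}<\delta$. Let $\eps$ be so small that $S_\delta\eps\le t_0$ and $e^{\kappa S_\delta}m_\eps\le1$. If we had $\Ieps\ge\delta$ on all of $[0,S_\delta\eps]$, then \eqref{eq:decay} would give
\[
\delta\le\Ieps(S_\delta\eps)\le2C_0e^{-cS_\delta}<\delta .
\]
This contradiction proves iii), and completes the proof of Theorem \ref{theo:main}.\qed

\section{Proof of Corollary \ref{coro}}\label{sec:coro}

We repeat the argument of Section \ref{sec:lower} with a point $x_0\in\Gamma_0$ such that $R(x_0,0)>0$. Inequality \eqref{eq:growth} is unchanged, but the bound $\Geps(0)\ge g$ may fail. However, for each $\eta>0$ there is a ball centred at $x_0$ on which $\ueps^0\ge-\eta$ for all small $\eps$. Since also $\Geps(0)\le C$, we have $\eps\ln\Geps(0)\to0$.

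Consequently, \eqref{eq:average} holds with $M$ replaced by $M_\eps=C(1+|\ln\Geps(0)|)$, and $\eps M_\eps\to0$. We obtain \eqref{eq:goodtime} at a time $\taueps\le\eps M_\eps/a$. Then \eqref{eq:after} gives the result with $\underline I=a/2$.\qed

\appendix

\section{Proof of identity (\ref{eq:test})}\label{app}

Here $\eps$ and $T$ are fixed, and constants may depend on them. Let $\varphi$ be defined on $[0,T]\times\Rd$, Lipschitz in $t$ for each $x$, with
\begin{equation}\label{eq:admissible}
\varphi(t,\cdot)\in W^{2,\infty}_{\rm loc}(\Rd),\qquad|\varphi|+|\partial_t\varphi|\le C(1+|x|^2),\qquad\Delta\varphi\ge-C .
\end{equation}
We show that $t\mapsto\intRd\varphi\neps\,\dx x$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$, and that \eqref{eq:test} holds for almost every $t$. This allows all the differential inequalities above to be integrated, including from $t=0$.

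The function $\Ieps$ is continuous and nonnegative. By \eqref{H3}, and \eqref{H4} at $I=0$, we thus have $-C(1+|x|^2)\le R(x,\Ieps(t))\le K_0$. Comparison with the heat equation and \eqref{H8} give
\[
0\le\neps(t,x)\le e^{K_0t/\eps}\big(e^{\eps t\Delta}\neps^0\big)(x)\le Ce^{-B_2|x|/\eps}.
\]
Since $\neps\in\mathcal C([0,T];L^1(\Rd))$, it follows that $\intRd\varphi\neps\,\dx x$ and $\Jeps$ are continuous.

Next we use the classical interior estimate for the heat operator (see \cite[Chapter IV]{LSU}). For $0<t_1<T$, $Q=(0,T)\times B(y,2)$ and $Q'=(t_1,T)\times B(y,1)$, it reads
\[
\big\||\partial_tw|+|\nabla w|+|D^2w|\big\|_{L^2(Q')}\le C\big(\|w\|_{L^2(Q)}+\|\partial_tw-\eps\Delta w\|_{L^2(Q)}\big),
\]
with $C$ depending on $t_1$ but not on $y$. For $w=\neps$ the right-hand side decays exponentially in $|y|$. Hence $\partial_t\neps$, $\nabla\neps$ and $D^2\neps$ are integrable on $(t_1,T)\times\Rd$ against any polynomial weight. This gives the absolute continuity, and also \eqref{eq:test} with $\int\varphi\Delta\neps$ in place of $\int\neps\Delta\varphi$.

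To identify these two integrals, let $\zeta_j=\zeta(\cdot/j)$ be smooth cut-off functions increasing to $1$. For almost every $t$,
\[
\intRd\varphi\,\Delta(\zeta_j\neps)\,\dx x=\intRd\zeta_j\,\neps\,\Delta\varphi\,\dx x .
\]
We let $j\to\infty$, by dominated convergence on the left, and by monotone convergence on the right since $\Delta\varphi\ge-C$. This proves \eqref{eq:test}.

The functions $\psi$, $q^2$ and $e^{(t-s)h/\eps}$ clearly satisfy \eqref{eq:admissible}. For $\varphi=\psi$ the right-hand side of \eqref{eq:test} is continuous, so $\Ieps$ is of class $\mathcal C^1$. Only this choice is used to prove that $\Ieps\le2I_M$. Once this bound is known, $\psi R(x,\Ieps(t))$ satisfies \eqref{eq:admissible} by \eqref{H1} and \eqref{H3}--\eqref{H6}.

\end{document}
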